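\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TV}{d_{\mathrm{TV}}}

\title[Sharp Detection Thresholds: Short Proofs]{A Short Proof of the Sharp Detection Thresholds for Ferromagnetic Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya, Mukherjee and Ray found the sharp constants for detecting a structured external field in the Curie--Weiss model, on dense random graphs, and on lattices. We give short proofs of these thresholds. In the Curie--Weiss model, a single conditioning reduces both bounds to independent spins at every temperature. On lattices, monotonicity of covariances replaces random-cluster couplings, coarse graining and third cumulant estimates. All the lower bounds come from one lemma about the row sums of a covariance matrix.
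\end{abstract}

\maketitle

\section{Introduction}

Suppose that we observe spins $X=(X_i)_{i\in V}$, indexed by a finite set $V$ and drawn from the Ising law
\begin{equation}\label{eq:model}
\P_\mu(X=x)\propto\exp\Big(\frac\beta2x^\top\bQ x+\mu^\top x\Big),\qquad x\in\{\pm1\}^V.
\end{equation}
The model is ferromagnetic: $\beta\ge0$ is fixed, and $\bQ$ is symmetric with nonnegative entries and zero diagonal. Given a family $\cC_s$ of $s$-element subsets of $V$ and a strength $A>0$, the problem is to test
\begin{equation}\label{eq:test}
H_0:\mu=0\qquad\text{against}\qquad H_1:\mu\in\Xi(\cC_s,A).
\end{equation}
Here $\Xi(\cC_s,A)$ consists of the fields that are at least $A$ on some $S\in\cC_s$ and vanish off $S$.

For independent observations, problems of this kind were studied in \cite{ADH,ACD,ABDL}. Under Ising dependence, unstructured signals were treated in \cite{MMY}, and the detection rates for structured signals were found in \cite{DMMY}. Bhattacharya, Mukherjee and Ray \cite{BMR} then identified the sharp constants, and we know of no other proof of their results. Their mean-field argument treats three temperature regimes. It uses asymptotics of partition functions, correlation estimates from \cite{DMMY}, and a randomized test at low temperature. Their lattice argument uses the Edwards--Sokal coupling, Pisztora's coarse graining, and bounds on third cumulants.

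We measure a test $T:\{\pm1\}^V\to\{0,1\}$ by
\[
\mathrm{Risk}(T)=\P_0(T=1)+\sup_{\mu\in\Xi(\cC_s,A)}\P_\mu(T=0),
\]
and write $\cR_n=\inf_T\mathrm{Risk}(T)$, where $n$ indexes the size of the system. A sequence of tests is \emph{asymptotically powerful} if its risk tends to $0$. All tests are \emph{asymptotically powerless} if $\cR_n\to1$.

We reprove the three threshold theorems of \cite{BMR}, numbered 1, 3 and 6 there.
\begin{enumerate}
\item[(i)] On the complete graph (Theorem \ref{thm:cw}), we condition on the Gaussian auxiliary variable. Its law does not depend on where the signal is, and given its value the spins are independent. One argument and one ordinary scan test cover all $\beta\ge 0$.
\item[(ii)] Dense random graphs (Theorem \ref{thm:dense}) follow from the complete graph by the Cauchy--Schwarz inequality.
\item[(iii)] On lattices (Theorem \ref{thm:lattice}), the GHS inequality squeezes the variance of a block between two expressions with the same limit. No mixing estimate is used.
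\end{enumerate}

Several ingredients are borrowed. The auxiliary variable and the Laplace estimate for its law are classical \cite{EN}, and both are used in \cite{MMY,BMR}. Truncation of the likelihood ratio is Ingster's method \cite{IS}. Bounding its cross terms by covariances is an idea from \cite{DMMY}. Dense graphs are compared with the complete graph through a quadratic form in \cite{DM,BMR,XM}. The GHS inequality is a familiar tool for identifying limiting variances \cite[Section V.7]{Ellis} and for comparing fields with boundary conditions \cite{CGN}. What is new here is the way these are combined. No lemma of \cite{BMR} or \cite{DMMY} is assumed.

Sections \ref{sec:mf} and \ref{sec:lat} state the results, Section \ref{sec:disc} comments on their scope, and Section \ref{sec:proofs} contains the proofs.

\subsection{Notation}
We write $X_S=\sum_{i\in S}X_i$, $\one_S$ for the indicator vector of $S$, and $\one=\one_V$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\TV$ is total variation distance. Limits are taken as $n\to\infty$, and $a_n\ll b_n$ means $a_n=o(b_n)$. The constants $c,C>0$ do not depend on $n$ and may change between occurrences.

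\section{Mean-Field Type Interactions}\label{sec:mf}

Here $V=\{1,\dots,n\}$. For $s$-element sets, put $\gamma(S,S')=\sqrt2\,(1-|S\cap S'|/s)$. An \emph{$\varepsilon$-net} of $\cC_s$ is a family of $s$-element sets that comes within $\gamma$-distance $\varepsilon$ of every member of $\cC_s$. Let $m$ be the largest solution of $m=\tanh(\beta m)$, so that $m=0$ exactly when $\beta\le1$.

\subsection{Complete Graph}\label{sec:cw}

\begin{theorem}\label{thm:cw}
Let $\bQ=\bQ^{\rm CW}:=(\one\one^\top-I)/n$. Assume that $\log n\ll s\ll n/\log n$ if $\beta\ne1$, and that $\log n\ll s\ll\sqrt n/\log n$ if $\beta=1$.
\begin{enumerate}
\item[(i)] Suppose that $\cC_s$ has an $\varepsilon_n$-net $\cN$ of size $N$, where $\varepsilon_n\to0$ and $\log N=\Theta(\log n)$. If
\[
\liminf\ \tanh(A)\sqrt{s/\log N}>\sqrt2\cosh(\beta m),
\]
then a test that rejects for large $\max_{S\in\cN}X_S$ is asymptotically powerful. Its risk is $O(n^{-c})$.
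\item[(ii)] Suppose that $\cC_s$ contains $M$ disjoint sets, where $\log M=\Theta(\log n)$. If
\[
\limsup\ \tanh(A)\sqrt{s/\log M}<\sqrt2\cosh(\beta m),
\]
then $\cR_n\to1$ for $\beta\le1$, and $\liminf\cR_n\ge1/2$ for $\beta>1$.
\end{enumerate}
\end{theorem}

For $\beta\le1$ the constant is $\sqrt2$, so this covers all six parts of \cite[Theorem 1]{BMR}. The hypothesis of (ii) is written there with a $\liminf$. In that case our proof gives the conclusion along a subsequence, and in particular no test is asymptotically powerful. The conclusion need not hold along the full sequence, because $A$ may be above the threshold along another subsequence.

\subsection{Dense Graphs}\label{sec:dense}

\begin{theorem}\label{thm:dense}
Theorem \ref{thm:cw} holds for every sequence of ferromagnetic matrices $\bQ$ for which $\Delta=\bQ-\bQ^{\rm CW}$ satisfies, with a constant $K$,
\begin{equation}\label{eq:spec}
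\|\Delta\|\le K/\sqrt n,\qquad|\one^\top\Delta\one|\le K.
\end{equation}
In particular, its conclusions hold in probability over the graph in the following two cases, where $G$ is the adjacency matrix:
\begin{enumerate}
\item[(a)] $\bQ=G/(np)$ for an Erd\H{o}s--R\'enyi graph with $p=\Theta(1)$;
\item[(b)] $\bQ=G/D$ for a uniformly random $D$-regular graph with $D=\Theta(n)$.
\end{enumerate}
\end{theorem}

Cases (a) and (b) are \cite[Theorem 3]{BMR}. The test is the same as on the complete graph.

\section{Short Range Interactions on Lattices}\label{sec:lat}

Fix $d\ge1$. Let $V=\Lambda:=[-n^{1/d},n^{1/d}]^d\cap\Z^d$, and let $\bQ$ be its nearest-neighbor adjacency matrix. Formula \eqref{eq:model} defines the model with \emph{free} boundary condition. The \emph{plus} boundary condition freezes the spins outside $\Lambda$ at $+1$. Equivalently, it adds a field $\beta$ at $i\in\Lambda$ for each neighbor of $i$ outside $\Lambda$. We write $\P_\mu$ for either model. The class $\cC_s$ consists of all cubes in $\Lambda$ with $\ell$ sites per side, where $s=\ell^d$.

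At zero field, the plus measures on growing boxes converge locally to a translation invariant measure on $\Z^d$. Its spins have mean zero when $\beta$ is below the critical value $\beta_c$ \cite[Chapter 3]{FV}. The \emph{susceptibility} of this measure is
\[
\chi=\sum_{j\in\Z^d}\Gamma(j),\qquad\text{where }\ \Gamma(j)=\Cov^+_{\Z^d}(X_0,X_j)\ge0.
\]
It is known that $0<\chi<\infty$ for $\beta\ne\beta_c$; see \cite{ABF} and \cite[Section 1.1]{DGR}.

\begin{theorem}\label{thm:lattice}
Let $\beta<\beta_c$ with either boundary condition, or $\beta>\beta_c$ with the plus boundary condition. Assume that $\log n\ll s\ll n$.
\begin{enumerate}
\item[(i)] If $\liminf\tanh(A)\sqrt{s/\log(n/s)}>\sqrt{2/\chi}$, then a test based on the maximum of $X_S-\E_0X_S$ over a family of cubes is asymptotically powerful.
\item[(ii)] If $\limsup\tanh(A)\sqrt{s/\log(n/s)}<\sqrt{2/\chi}$, then $\cR_n\to1$.
\end{enumerate}
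\end{theorem}

This is \cite[Theorem 6]{BMR}, with the condition $s\gg(\log n)^d$ relaxed to $s\gg\log n$. The statement in the arXiv version of \cite{BMR} prints the constant as $\sqrt{2\chi}$. Its proof works with $\sqrt{2/\chi}$, which is the correct value. The condition $s\ll n$ is implicit there, and no range of $s$ is given for the lower bound. Remark \ref{rem:small} deals with smaller $s$.

The finiteness of $\chi$ serves only to make the constant positive. Remark \ref{rem:critical} shows that the threshold is still $\sqrt{2/\chi}$ when $\chi=\infty$.

\section{Discussions}\label{sec:disc}

All three thresholds have the form $vsA^2/2=\log M$. Here $M$ counts the essentially different locations of the signal, and $v$ is the variance per spin of a block within one phase. This variance is $1-m^2$ in the mean-field models and $\chi$ on the lattice. Thus only first and second moments need to be identified.

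We have not revisited the results of \cite{BMR} on adapting to an unknown $\beta$. As in that paper, the lattice model with free boundary condition and $\beta>\beta_c$ is not covered. Its covariances are not summable, so our lower bound does not apply.

\section{Proofs of Main Results}\label{sec:proofs}

We use three classical inequalities for finite ferromagnets with nonnegative fields; see \cite[Chapter 3]{FV} and \cite{GHS}.
\begin{itemize}
\item (FKG) The probability of an increasing event is nondecreasing in each field, and $\Cov(X_i,X_j)\ge0$.
\item (GKS) Each moment $\E\prod_{i\in S}X_i$ is nonnegative, and is nondecreasing in each field and each coupling.
\item (GHS) Each $\Cov(X_i,X_j)$, with $i=j$ allowed, is nonincreasing in each field.
\end{itemize}
The lower bounds start from the inequality $\cR_n\ge1-\TV(\P_0,\bar\P)$, which holds for every mixture $\bar\P$ of alternatives.

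\subsection{Proof of Theorem \ref{thm:cw}}

Put $w_*=\beta m$ and $v=1-m^2=\sech^2w_*$, so that the constant in the theorem is $\sqrt{2/v}$. Let $\kappa=4$ if $\beta=1$, and $\kappa=2$ otherwise. The assumption on $s$ says precisely that
\begin{equation}\label{eq:scales}
\rho:=n^{-1/\kappa}\log n\ \ll\ \sqrt{(\log n)/s}\ \ll\ 1.
\end{equation}
Given $X$, let $W$ be Gaussian with mean $\beta X_V/n$ and variance $\beta/n$. In particular $W=0$ when $\beta=0$. For $\beta>0$, the joint density of $(X,W)$ under $\P_\mu$ is proportional to
\begin{equation}\label{eq:HS}
\exp\Big(-\frac{nw^2}{2\beta}+\sum_i(w+\mu_i)x_i\Big).
\end{equation}
Hence, given $W=w$, the spins are independent with means $\tanh(w+\mu_i)$. All we need to know about $W$ is in Lemma \ref{lem:W} below. In particular, $W$ is typically within $\rho$ of $\pm w_*$ under the null, and within $\rho$ of $w_*$ under a signal of threshold size.

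\subsubsection*{Upper bound}
Let $u=\sqrt{2vs\log N}$. By \eqref{eq:scales}, $s\rho\ll u\ll s$. Choose $\delta>0$ such that $a:=(1+2\delta)u/(vs)\le A$ for large $n$. Let $T$ reject when
\[
\max_{S\in\cN}X_S>sm+(1+\delta)u.
\]
Every alternative dominates a field $a\one_U$ with $U\subset S$ for some $S\in\cN$ and $|U|\ge(1-\varepsilon_n)s$. Since $T$ is increasing, FKG shows that it is enough to bound the Type II error at these fields.

Under $\P_0$ or $\P_{a\one_U}$, condition on $W=w$ with $\big||w|-w_*\big|\le\rho$. The spins then have variances $v+o(1)$. For fixed $\lambda>0$, Bernstein's inequality gives, uniformly in $w$, $U$ and $S\in\cN$,
\begin{equation}\label{eq:bern}
\P\big(|X_S-\E[X_S\mid W]|>\lambda u\ \big|\ W=w\big)\le2\exp\Big(-\frac{\lambda^2u^2}{2(v+o(1))s+4\lambda u/3}\Big)=N^{-\lambda^2+o(1)}.
\end{equation}

Under $\P_0$, the conditional mean of $X_S$ is $s\tanh w\le sm+o(u)$. Take $\lambda=1+\delta/2$ in \eqref{eq:bern}. A union bound and Lemma \ref{lem:W} give $\P_0(T=1)\le N^{-\delta+o(1)}+O(1/n)$.

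Under $\P_{a\one_U}$, take $S\supset U$ and $|w-w_*|\le\rho$. The conditional mean of $X_S$ is
\[
sm+|U|\big(\tanh(w_*+a)-m\big)+O(s\rho)=sm+(1+2\delta+o(1))u.
\]
Taking $\lambda=\delta/2$ and using Lemma \ref{lem:W} again gives $\P_{a\one_U}(T=0)\le N^{-\delta^2/4+o(1)}+O(1/n)$. Therefore
\begin{equation}\label{eq:poly}
\P_0(T=1)+\max_U\P_{a\one_U}(T=0)=O(n^{-c}).
\end{equation}

\subsubsection*{Lower bound}
The hypothesis forces $A\to0$, so $A\sim\tanh A$. Choose $\delta\in(0,1/2)$ such that $a:=\sqrt{2(1-2\delta)\log M/(vs)}\ge A$ for large $n$. Let $\bar\P$ be the average of $\P_{a\one_S}$ over the $M$ disjoint sets.

Let $\Pi_w$ be the law of independent spins in the field $w\one$. Let $\bar\Pi_w$ be the average, over the same sets $S$, of the laws of independent spins in the fields $w\one+a\one_S$. The law $\nu_1$ of $W$ under $\P_{a\one_S}$ is the same for all these sets, so
\[
\bar\P=\int\bar\Pi_w\,\nu_1(dw).
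\]
If $|w-w_*|\le\rho$, then in any field $w\one+\mu$ with $\mu\in[0,a]^V$ the covariance matrix is diagonal, with entries $v+o(1)$. Lemma \ref{lem:lower} therefore gives $\TV(\bar\Pi_w,\Pi_w)\to0$, uniformly in such $w$. Put $\P_*=\int\Pi_w\,\nu_*(dw)$, with $\nu_*$ as in Lemma \ref{lem:W}. By that lemma,
\begin{equation}\label{eq:merge}
\TV(\bar\P,\P_*)\le\int\TV(\bar\Pi_w,\Pi_w)\,\nu_1(dw)+\TV(\nu_1,\nu_*)\longrightarrow0.
\end{equation}
The null law of $W$ is symmetric, so
\begin{equation}\label{eq:sym}
\P_0=\P_*\quad\text{if }\beta\le1,\qquad\P_0(x)=\tfrac12\P_*(x)+\tfrac12\P_*(-x)\quad\text{if }\beta>1.
\end{equation}
Thus $\TV(\P_0,\bar\P)$ is $o(1)$ in the first case and at most $1/2+o(1)$ in the second. \qed

\subsection{Technical Lemma for Section \ref{sec:cw}}

\begin{lemma}\label{lem:W}
Assume \eqref{eq:scales}. Let $a=\Theta(\sqrt{(\log n)/s})$ and $|U|\sim s$, and let $\nu_0,\nu_1$ be the laws of $W$ under $\P_0,\P_{a\one_U}$. Put $\nu_*=\nu_0$ if $\beta\le1$, and $\nu_*=\nu_0(\,\cdot\mid W>0)$ if $\beta>1$. Then
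\[
\nu_0\big(\big||W|-w_*\big|>\rho\big)=O(1/n),\qquad\nu_1\big(|W-w_*|>\rho\big)=O(1/n),\qquad\TV(\nu_1,\nu_*)\to0.
\]
\end{lemma}

\begin{proof}
We may assume $\beta>0$. By \eqref{eq:HS}, $\nu_0$ has density proportional to $e^{-nf}$, where $f(w)=w^2/(2\beta)-\log\cosh w$. The derivative $f'(w)=w/\beta-\tanh w$ is strictly convex on $[0,\infty)$. It follows that $w_*$ is the unique minimizer of $f$ there, and that $f''(w_*)>0$ unless $\beta=1$. If $\beta=1$, then $f(w)\sim w^4/12$ at $0$. Since $f$ grows quadratically, we have in all cases
\[
f(w_*+t)-f(w_*)=\Theta\big(\min(t^2,t^\kappa)\big),\qquad t\ge-w_*.
\]
So $Y=n^{1/\kappa}(|W|-w_*)$ has an unnormalized density that is at most $e^{-c\min(y^2,y^\kappa)}$ everywhere and at least $c$ on $[0,1]$. Hence $\E_0e^{2|Y|}\le C$, and Markov's inequality gives the first claim.

By \eqref{eq:HS} again, $d\nu_1/d\nu_0=g/\E_0g(W)$, where $g(w)$ is the multiple of $(\cosh(w+a)/\cosh w)^{|U|}$ with $g(w_*)=1$. Put $q=g(-w_*)$. If $\beta\le1$, then $q=1$. If $\beta>1$, then $sa\gg\log n$ gives
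\[
q=\Big(\frac{\cosh(w_*-a)}{\cosh(w_*+a)}\Big)^{|U|}=e^{-(2m+o(1))sa}=O(1/n).
\]
Let $\theta(w)=1$ for $w>0$ and $\theta(w)=q$ otherwise. The function $\log g$ is $a|U|$-Lipschitz, and $\epsilon:=a|U|n^{-1/\kappa}\to0$ by \eqref{eq:scales}. Therefore
\[
e^{-\epsilon|Y|}\le g(W)/\theta(W)\le e^{\epsilon|Y|},\qquad\text{and so}\qquad\E_0|g(W)-\theta(W)|\le\epsilon\,\E_0e^{|Y|}\to0.
\]
It follows that $\E_0g(W)=(1+q)/2+o(1)$, and that $d\nu_1/d\nu_0-d\nu_*/d\nu_0\to0$ in $L^1(\nu_0)$. This is the third claim.

For large $n$ we also have $d\nu_1/d\nu_0\le3\theta(W)e^{|Y|}$. This gives $\nu_1(|Y|>\log n)\le C/n$ and $\nu_1(W\le0)\le Cq$. These two bounds prove the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}

We keep $\P_\mu$ and $\E_\mu$ for the Curie--Weiss model. With $H(x)=\frac\beta2x^\top\Delta x$, the model with matrix $\bQ$ is
\[
\P^{\bQ}_\mu=e^H\P_\mu/z_\mu,\qquad z_\mu=\E_\mu e^H\ge1/\E_\mu e^{-H}.
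\]
Lemma \ref{lem:H} below bounds the exponential moments of $H$.

\subsubsection*{Upper bound}
Use the test $T$ from Theorem \ref{thm:cw}. By FKG, only $\mu=0$ and the fields $\mu=a\one_U$ of \eqref{eq:poly} need to be considered. By \eqref{eq:spec}, $a|\one_U^\top\Delta\one|\le Ka\sqrt s=O(\sqrt{\log n})$. So Lemma \ref{lem:H} gives $\E_\mu e^{2|H|}\le n^{o(1)}$, uniformly in these fields. For any event $E$, the Cauchy--Schwarz inequality yields
\[
\P^{\bQ}_\mu(E)\le\E_\mu e^{-H}\,(\E_\mu e^{2H})^{1/2}\,\P_\mu(E)^{1/2}\le n^{o(1)}\P_\mu(E)^{1/2}.
\]
Now apply \eqref{eq:poly}.

\subsubsection*{Lower bound}
Summing over the $M$ disjoint sets gives $\sum_S(\one_S^\top\Delta\one)^2\le s\|\Delta\one\|^2\le sK^2$. Discard the sets with $(\one_S^\top\Delta\one)^2>s/\log n$. There are at most $K^2\log n$ of them, so $\log M$ changes by $o(1)$. Define $a$ and $\bar\P$ from the remaining sets, as in the proof of Theorem \ref{thm:cw}.

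By Lemma \ref{lem:H}, $e^{2|H|}$ has bounded expectation under $\bar\P$ and under $\P_0$. Since $H$ is even, \eqref{eq:sym} shows that $H$ has the same law under $\P_*$ as under $\P_0$. The Cauchy--Schwarz inequality and \eqref{eq:merge} now give
\[
\sum_xe^{H(x)}|\bar\P(x)-\P_*(x)|\le C\,\TV(\bar\P,\P_*)^{1/2}\to0.
\]
The measure $e^H\P_*$ has mass $z_0\ge c$. Hence the normalizations of $e^H\bar\P$ and $e^H\P_*$ are $o(1)$ apart in total variation. The first is a mixture of the alternatives $\P^{\bQ}_{a\one_S}$, with weights proportional to $z_{a\one_S}$. The second is related to $\P_0^{\bQ}$ as in \eqref{eq:sym}, because $H$ is even. The conclusion follows as before.

\subsubsection*{Random graphs}
For each $K$, the conclusions hold along every sequence satisfying \eqref{eq:spec}, and hence uniformly over such matrices. It is therefore enough to show that $\sqrt n\|\Delta\|$ and $\one^\top\Delta\one$ are bounded in probability.

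In case (a), $\Delta=(G-\E G)/(np)$, so $\one^\top\Delta\one$ has mean zero and bounded variance. A symmetric matrix whose entries on and above the diagonal are independent, centered and bounded by $1$ has norm $O(\sqrt n)$ with probability tending to one \cite[Corollary 4.4.8]{Ver}. This bounds $\|\Delta\|$.

In case (b), $\one^\top\Delta\one=1$ and $\|\Delta\|\le\lambda/D+1/n$, where $\lambda=\|G-D\one\one^\top/n\|$. For $\sqrt n\le D\le n/2$, \cite[Theorem A]{TY} gives $\lambda\le C\sqrt D$ with probability tending to one. For smaller degrees, $\lambda\le D\le\sqrt n$. Passing to the complement graph changes $\lambda$ by at most $1$, which covers $D>n/2$. \qed

\subsection{Technical Lemma for Section \ref{sec:dense}}

\begin{lemma}\label{lem:H}
Assume \eqref{eq:spec}. If $a\ge0$ and $a^2|U|\le\sqrt n$, then $\E_{a\one_U}e^{2|H|}\le C\exp(2\beta a|\one_U^\top\Delta\one|)$, where $C$ depends only on $\beta$ and $K$.
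\end{lemma}

\begin{proof}
We use the following bounded differences inequality \cite[Theorem 6.7]{BLM}. Let $x^{(i)}$ be $x$ with spin $i$ flipped. If the spins are independent and $\sum_i(F(x)-F(x^{(i)}))^2\le\sigma^2$ for every $x$, then $\P(|F-\E F|>t)\le2e^{-t^2/(2\sigma^2)}$ for $t>0$.

For $F=H$, the sum equals $4\beta^2\|\Delta x\|^2\le4\beta^2K^2$. Conditioning on $W$ therefore gives
\[
\E[e^{2|H|}\mid W]\le Ce^{2|\E[H\mid W]|}.
\]
Since $\Delta$ has zero diagonal, $\E[H\mid W]=\frac\beta2y^\top\Delta y$, where $y=\E[X\mid W]$. We can write $y=\tau\one+b\one_U$ with $|\tau|\le1$ and $0\le b\le a$. By \eqref{eq:spec}, $|y^\top\Delta y|\le2K+2a|\one_U^\top\Delta\one|$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}

The lattice model enters through Lemma \ref{lem:cov} below.

\subsubsection*{Upper bound}
Let $b=\lceil\ell/\log(n/s)\rceil$. Let $\cN$ be the family of cubes in $\Lambda$ with $\ell-b$ sites per side and lowest corner in $b\Z^d$. These cubes have size $(1-o(1))s$, and each member of $\cC_s$ contains one of them. Moreover $|\cN|\le Cn/b^d\le(n/s)^{1+o(1)}$.

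Put $u=\sqrt{2\chi s\log(n/s)}$. Choose $\delta>0$ such that $a:=(1+2\delta)u/(\chi s)\le A$ for large $n$, and note that $a\to0$. Reject when $X_S-\E_0X_S>(1+\delta)u$ for some $S\in\cN$.

Let $\psi_S(t)=\log\E_0e^{tX_S}$. Then $\psi_S'(t)$ and $\psi_S''(t)$ are the mean and variance of $X_S$ under $\P_{t\one_S}$. Lemma \ref{lem:cov}(a) gives $\psi_S''\le\chi s$ on $[0,\infty)$. By Chernoff's bound, the Type I error is at most
\[
|\cN|\exp\Big(-\frac{(1+\delta)^2u^2}{2\chi s}\Big)=|\cN|\,(n/s)^{-(1+\delta)^2}\to0.
\]
By FKG, it is enough to bound the Type II error at the fields $a\one_S$ with $S\in\cN$. At such a field, Lemma \ref{lem:cov}(b) shows that $X_S-\E_0X_S$ has mean
\[
\int_0^a\psi_S''(t)\,dt=(1+o(1))\chi sa=(1+2\delta+o(1))u,
\]
uniformly in $S$. Its variance is at most $\chi s=o(u^2)$. Chebyshev's inequality completes the proof of (i).

\subsubsection*{Lower bound}
As before, $A\sim\tanh A$. Choose $\delta\in(0,1)$ such that $a:=\sqrt{2(1-\delta)\log(n/s)/(\chi s)}\ge A$ for large $n$. The class $\cC_s$ contains $M\ge n/s$ disjoint cubes, which are allowed to be adjacent. By Lemma \ref{lem:cov}(a), Lemma \ref{lem:lower} applies with $\Gamma_{ij}=\Gamma(j-i)$ and $v=\chi$. Hence $\cR_n\to1$. \qed

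\subsection{Technical Lemma for Section \ref{sec:lat}}

\begin{lemma}\label{lem:cov}
Let $\beta$ and the boundary condition be as in Theorem \ref{thm:lattice}.
\begin{enumerate}
\item[(a)] For all $\mu\ge0$ and $i,j\in\Lambda$, we have $\Cov_\mu(X_i,X_j)\le\Gamma(j-i)$.
\item[(b)] If $a\to0$ and $S\subset\Lambda$ is a cube with $|S|\to\infty$, then $\Var_{t\one_S}(X_S)/|S|\to\chi$, uniformly in $t\in[0,a]$ and in the position of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By GHS we may take $\mu=0$. The plus model on $\Lambda$ is obtained from the plus model on a larger box $\Lambda'$ by sending the fields on $\Lambda'\setminus\Lambda$ to $+\infty$. By GHS, this cannot increase a covariance. Letting $\Lambda'\uparrow\Z^d$ proves the plus case. In the free case $\beta<\beta_c$, and GKS gives $\Cov_0(X_i,X_j)=\E_0X_iX_j\le\E^+_{\Z^d}X_iX_j=\Gamma(j-i)$.

(b) Part (a) gives the upper bound $\chi$. For the lower bound, fix $r$ and let $B_r=[-r,r]^d\cap\Z^d$. Let $\chi_r(h)$ be the value of $\sum_{j\in B_r}\Cov(X_0,X_j)$ in the plus model on $B_r$ with constant field $h$.

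Suppose that $i+B_{r+1}\subset S$. Raise the field to $a$ on $i+B_r$, and to $+\infty$ on the rest of $\Lambda$. This produces the plus model on $i+B_r$ with field $a$. Covariances are nonnegative, so GHS gives
\[
\sum_{j\in S}\Cov_{t\one_S}(X_i,X_j)\ge\chi_r(a).
\]
All but $o(|S|)$ sites $i\in S$ are of this kind, and the others contribute nonnegative terms to the variance. The function $\chi_r$ is continuous because $B_r$ is finite. Hence $\Var_{t\one_S}(X_S)/|S|\ge\chi_r(0)-o(1)$. Finally, $\liminf_{r\to\infty}\chi_r(0)\ge\chi$ by local convergence and Fatou's lemma.
\end{proof}

\subsection{A General Technical Lemma}

\begin{lemma}\label{lem:lower}
Let $\P$ be any law on $\{\pm1\}^V$, and let $\P_\mu(x)\propto e^{\mu^\top x}\P(x)$. Suppose that there are numbers $\Gamma_{ij}\ge0$ such that
\[
\Cov_\mu(X_i,X_j)\le\Gamma_{ij}\quad\text{for all }i,j\in V\text{ and }\mu\in[0,a]^V,\qquad\max_i\sum_j\Gamma_{ij}\le v.
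\]
Let $S_1,\dots,S_M$ be disjoint sets of size $s$, and suppose that $vsa^2\le2(1-\delta)\log M$ with $\delta\in(0,1)$. Then
\[
\TV\Big(\P,\ \frac1M\sum_{k=1}^M\P_{a\one_{S_k}}\Big)\le r_\delta(M),
\]
where $r_\delta(M)$ depends only on $\delta$ and $M$, and tends to $0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
Let $\psi_k(t)=\log\E e^{tX_{S_k}}$, so that $\psi_k''\le vs$ on $[0,a]$. The likelihood ratio of $\P_{a\one_{S_k}}$ to $\P$ is $L_k=\exp(aX_{S_k}-\psi_k(a))$. Let $\tilde L_k$ equal $L_k$ when $L_k\le M^{1-\delta/2}$, and $0$ otherwise. Write $L$ and $\tilde L$ for the averages over $k$.

Under $\P_{a\one_{S_k}}$, the variable $\log L_k$ has mean $\int_0^at\psi_k''(t)\,dt\le(1-\delta)\log M$ and variance $a^2\psi_k''(a)\le2\log M$. By Chebyshev's inequality,
\[
\E\tilde L_k=\P_{a\one_{S_k}}(L_k\le M^{1-\delta/2})\ge1-\eta,\qquad\eta:=\frac8{\delta^2\log M}.
\]

For $k\ne l$, integrate the mixed derivative of $\log\E\exp(tX_{S_k}+t'X_{S_l})$ over $[0,a]^2$. This gives
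\[
\log\E L_kL_l=\int_0^a\!\!\int_0^a\Cov_{t\one_{S_k}+t'\one_{S_l}}(X_{S_k},X_{S_l})\,dt\,dt'\le c_{kl}:=a^2\sum_{i\in S_k}\sum_{j\in S_l}\Gamma_{ij}.
\]
Since the sets are disjoint, $\sum_lc_{kl}\le vsa^2\le2\log M$. So, for each $k$, all but at most $1+2\eta^{-1}\log M$ indices $l$ satisfy $\E\tilde L_k\tilde L_l\le e^\eta$. For the exceptions, which include $l=k$, truncation gives $\E\tilde L_k\tilde L_l\le M^{1-\delta/2}$. Therefore
\[
\E(\tilde L-1)^2\le e^\eta-1+2\eta+(1+2\eta^{-1}\log M)M^{-\delta/2}=:r_\delta(M)^2,
\]
which tends to $0$. Since $L\ge\tilde L$, the total variation distance is $\E(1-L)_+\le\E|1-\tilde L|\le r_\delta(M)$.
\end{proof}

This completes the proofs of the three theorems. The two remarks below concern cases outside the hypotheses of Theorem \ref{thm:lattice}.

\begin{remark}[Small cubes]\label{rem:small}
With $A$ in place of $\tanh A$, the proof of Theorem \ref{thm:lattice}(ii) works for every $1\le s\ll n$.

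If $s\ll\log n$, then $\cR_n\to1$ for every $A$. To see this, take $a=\log n$ and $\delta=1/2$ in the proof of Lemma \ref{lem:lower}. Here $L_k$ is $\prod_{i\in S_k}(1+X_i\tanh a)$ divided by its null mean, and that mean is at least $1$ by GKS. So $L_k\le2^s=M^{o(1)}$, and truncation has no effect. Also $\sum_lc_{kl}\le\chi sa^2=M^{o(1)}$, so the second moment is still $1+o(1)$. This settles $A\le a$. For $A>a$, GKS shows that $\P_{A\one_S}$ and $\P_{a\one_S}$ are both within $se^{-2a}$ of $\P_0(\,\cdot\mid X_S=s)$ in total variation, so the same conclusion holds.

If $s=\Theta(\log n)$, the statement with $\tanh A$ can fail. Take $d=1$, $\beta=0$, $s\sim\frac32\log n$ and $A=\log n$. The inequality in (ii) holds, since $\chi=1$. Yet looking for a run of $s$ plus spins is asymptotically powerful, since $n2^{-s}\to0$.
\end{remark}

\begin{remark}[Infinite susceptibility]\label{rem:critical}
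Let $\log n\ll s\ll n$, and suppose that $\chi=\infty$, as happens at $\beta=\beta_c$ for $d\ge2$ \cite{Simon,ADS}. Then detection is possible whenever $A\ge a:=c\sqrt{\log(n/s)/s}$, for any fixed $c>0$.

Indeed, the lower bound in Lemma \ref{lem:cov}(b) does not use $\beta\ne\beta_c$. It gives $\psi_S''\ge v_ns$ on $[0,a]$ for all $S\in\cN$, with $v_n\to\infty$. Reject when $X_S>\psi_S'(a/2)$ for some $S\in\cN$. Chernoff's bound with parameter $\pm a/2$ and Taylor expansion of $\psi_S$ at $a/2$ give
\[
\max\Big\{\P_0\big(X_S>\psi_S'(a/2)\big),\ \P_{a\one_S}\big(X_S\le\psi_S'(a/2)\big)\Big\}\le e^{-v_nsa^2/8}=(n/s)^{-c^2v_n/8}.
\]
A union bound and FKG show that the risk tends to $0$.
\end{remark}

\end{document}
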